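\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\CS{\mathcal S}
\def\DD{\Delta}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Strict unimodality of area and dinv on parking functions and Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Haiman, Garsia--Haglund and Carlsson--Mellit, the polynomials that count parking functions and Dyck paths by area and dinv are characters of $GL_2$. They are therefore sums of Schur functions $s_{a,b}(q,t)$, and one may ask which Schur functions occur. Equivalently, where is their unimodality strict? We prove that for parking functions of size $n$ the answer is $a+2b\le\binom n2$, with exactly two exceptions in all. For the $q,t$-Catalan polynomial we prove that the same inequality is the answer, with at most one exception for each $n$, outside a strip of width $O(n)$ along the lower boundary of its support. We restrict highest weight vectors to a generic curve, where they can be multiplied along block designs.
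\end{abstract}

\maketitle

\section{Introduction}

We encode a Dyck path of size $n$ by its diagonal numbers $u_1,\dots,u_n$, which are integers with $u_1=0$ and $0\le u_i\le u_{i-1}+1$. A parking function is a Dyck path with a permutation $v_1,\dots,v_n$ of cars such that $v_i>v_{i-1}$ whenever $u_i=u_{i-1}+1$. For both objects the \emph{area} is $u_1+\dots+u_n$. The \emph{dinv} of a path counts the pairs $i<j$ with $u_i-u_j\in\{0,1\}$. The dinv of a parking function counts the pairs $i<j$ with $u_i=u_j$ and $v_i<v_j$, or with $u_i=u_j+1$ and $v_i>v_j$. Let $P_n(q,t)$ and $C_n(q,t)$ be the sums of $q^{dinv}t^{area}$ over parking functions and over Dyck paths. Throughout we write
$$N=\binom n2 .$$

The Shuffle Theorem of Carlsson and Mellit \cite{CM} gives $P_n=\langle\nabla e_n,h_1^n\rangle$. Before it, Garsia and Haglund \cite{GH} had proved $C_n=\langle\nabla e_n,e_n\rangle$. The intermediate two part case $\langle\nabla e_n,h_jh_{n-j}\rangle$ is the subject of Duane, Garsia and Zabrocki \cite{DGZ}. Haiman \cite{Hai} proved that $\nabla e_n$ is the Frobenius series of the diagonal harmonics, a space on which $GL_2$ acts. Each of these polynomials is thus a nonnegative integer combination of the Schur functions
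$$s_{a,b}=q^at^b+q^{a-1}t^{b+1}+\dots+q^bt^a\qquad(a\ge b\ge0).$$
For example,
$$P_4=1+3s_{1,0}+5s_{2,0}+3s_{1,1}+6s_{3,0}+5s_{2,1}+5s_{4,0}+4s_{3,1}+3s_{5,0}+s_{4,1}+s_{6,0}.$$
The multiplicity of $s_{a,b}$ is the coefficient of $q^at^b$ minus that of $q^{a+1}t^{b-1}$. So the coefficients in each total degree are unimodal, and $s_{a,b}$ \emph{occurs} exactly when the corresponding inequality is strict. See \cite{Ber} for a recent survey.

The statistics area and dinv conceal this structure. A bijection explaining just the symmetry of $C_n$ has appeared only recently \cite{BHLY}. The explicit results on the Schur expansion of $C_n$ known to us concern total degrees near the top degree $N$. They are due to Lee and Li \cite{LL}, N.~Bergeron and Chen \cite{BC}, Lee, Li and Loehr \cite{LLL}, and Hawkes \cite{Haw}. Most Dyck paths, however, have area and dinv of order $n^{3/2}$. For Gaussian binomials the question of strictness was settled by Pak and Panova \cite{PP}. For the classical harmonics, Billey, Konvalinka and Swanson \cite{BKS} determined which representations of $\mathfrak S_n$ occur in each degree.

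Our first result is a complete answer for parking functions.

\begin{theorem}\label{th:P}
Let $n\ge1$ and $a\ge b\ge0$. Then $s_{a,b}$ occurs in $P_n(q,t)$ if and only if
$$a+2b\le N\qquad\text{and}\qquad(n,a,b)\ne(4,2,2),\ (6,5,5).$$
\end{theorem}

For Dyck paths there is a second constraint. Let $U_n$ be the set of sums of $n$ distinct points of $\NN^2$; its convex hull is the corner cut polyhedron of \cite{OS}. These sums are the bidegrees of the alternating polynomials, so $s_{a,b}$ can occur in $C_n$ only if $(a,b)\in U_n$. Our main result says that a short distance inside $U_n$ this constraint has no further effect.

\begin{theorem}\label{th:C}
There is an absolute constant $K$ with the following property. Let $a\ge b$ and $(a-Kn,\,b-Kn)\in U_n$. Then $s_{a,b}$ occurs in $C_n(q,t)$ if and only if
$$a+2b\le N\qquad\text{and}\qquad(a,b)\ne\Big(\frac{N-1}3,\frac{N-1}3\Big).$$
\end{theorem}

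The hypothesis can be put in a more explicit form, with an optimal constant.

\begin{cor}\label{cor}
For every $\epsilon>0$ there is a $K_\epsilon$ such that the conclusion of Theorem \ref{th:C} holds whenever $a\ge b\ge K_\epsilon n$ and $ab\ge(\frac29+\epsilon)n^3$. On the other hand, $s_{a,b}$ does not occur in $C_n(q,t)$ if $(a+\frac n2)(b+\frac n2)<\frac29n^3$.
\end{cor}

These theorems decide when a multiplicity is nonzero. They do not give a rule for its value, and Theorem \ref{th:C} leaves the boundary strip open.

Here is the idea. The area of the triangle with vertices $(x_i,y_i)$, $(x_j,y_j)$, $(x_k,y_k)$ is an $SL_2$-invariant. When the three points lie on a curve $y=z(x)$, its lowest term is a multiple of $(x_j-x_i)(x_k-x_i)(x_k-x_j)$. If we multiply these areas over the triples of a Steiner triple system, we get the Vandermonde determinant, which is nonzero in the coinvariant ring. This produces $s_{N/3,N/3}$. Other blocks produce the other Schur functions.

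Section 2 collects the facts we need about diagonal harmonics and proves the necessity of our conditions. Section 3 proves the product rule behind the example above and derives Theorem \ref{th:P}. Section 4 constructs the highest weight vectors needed for Theorem \ref{th:C}.

\section{Auxiliary facts from the theory of diagonal harmonics}

Let $R_n=\CC[x_1,y_1,\dots,x_n,y_n]$, and let $I_n$ be the ideal generated by the $\mathfrak S_n$-invariants without constant term. By the theorems quoted above, $P_n$ is the bigraded Hilbert series of $R_n/I_n$, and $C_n$ is that of its alternating part. For $j\ge1$ set
$$D_j=\sum_ix_i^j\,\partial_{y_i},\qquad E_j=\sum_iy_i\,\partial_{x_i}^j .$$
The operators $D_1$ and $E_1$ generate the action of $\mathfrak{sl}_2$. We say that $F\in R_n$ \emph{has type $(a,b)$} if it has degree $a$ in the $x$'s, degree $b$ in the $y$'s, and $D_1F=0$. By complete reducibility, $s_{a,b}$ occurs in $P_n$ if and only if some $F\notin I_n$ has type $(a,b)$. It occurs in $C_n$ if and only if such an $F$ can be chosen alternating.

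For a set $B$ of indices let $\DD_B=\prod_{i<j\in B}(x_j-x_i)$, and write $\DD_n$ when $B=\{1,\dots,n\}$. The classical harmonics $H_n$ are the span of all derivatives of $\DD_n$. The top degree in which $H_n$ contains the irreducible indexed by $\lambda$ is $N-\sum_i\binom{\lambda_i}2$ (see \cite[Theorem 1.1]{BKS}). We use Haiman's operator theorem \cite[\S4]{Hai} in the following form:
\begin{equation}\label{op}
I_n^\perp=\CC[E_1,E_2,\dots]\,H_n .
\end{equation}
Here $\perp$ refers to the pairing $\langle F,G\rangle=F(\partial_x,\partial_y)G\,|_{0}$, for which $E_j$ is the adjoint of $D_j$.

For a Laurent polynomial or power series $g$ in $x_1,\dots,x_n$ set
$$\int_n g=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\,\big[x_{\pi(1)}^0x_{\pi(2)}^1\cdots x_{\pi(n)}^{n-1}\big]\,g .$$
If $g$ is a power series, its antisymmetrization is $\DD_nh$ with $h$ symmetric, and $\int_ng=h(0)$. In particular $\int_n\DD_n=n!$. Let $z(x)=z_1x+z_2x^2+\cdots$ have indeterminate coefficients, and put
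$$\widehat F=F\big(x_1,z(x_1),\dots,x_n,z(x_n)\big),\qquad\rho(F)=\int_n\widehat F\ \in\CC[z_1,z_2,\dots].$$
If $D_1F=0$, then $\widehat F$ does not involve $z_1$. The functional $\rho$ is essentially the one used by Lee and Li \cite{LL}, who also multiply alternants in a triangular fashion.

\begin{prop}\label{p:rho}
Let $F\in R_n$ have type $(a,b)$.
\begin{enumerate}
\item[a)] If $\rho(F)\ne0$, then $F\notin I_n$ and $s_{a,b}$ occurs in $C_n$.
\item[b)] If $F\notin I_n$ is alternating, then $\rho(F)\ne0$.
\item[c)] If $F\notin I_n$ is in the $\lambda$-isotypic component, then $a+2b\le N-\sum_i\binom{\lambda_i}2$.
\end{enumerate}
\end{prop}

\begin{proof}
An invariant without constant term restricts to a symmetric series without constant term. Hence $\rho$ vanishes on $I_n$. Antisymmetrizing $F$ preserves its type and multiplies $\rho(F)$ by $n!$. This gives a).

Now let $F\notin I_n$ be $\lambda$-isotypic. By \eqref{op} we have $\langle F,E_{j_1}\cdots E_{j_b}h\rangle\ne0$ for some homogeneous $\lambda$-isotypic $h\in H_n$. The $E_j$ commute and $D_1F=0$, so every $j_i$ is at least $2$. Thus $\deg h=a+j_1+\dots+j_b\ge a+2b$, which is c).

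If $F$ is alternating, we may take $h=\DD_n$. Since $\widehat F=\exp(\sum z_jD_j)F\,|_{y=0}$, the pairing above is a nonzero multiple of the coefficient of $z_{j_1}\cdots z_{j_b}$ in $\rho(F)$. This gives b).
\end{proof}

\begin{prop}\label{p:exc}
If $N=3b+1$ with $b\ge1$, then $s_{b,b}$ does not occur in $C_n$.
\end{prop}

\begin{proof}
Let $F$ be alternating of type $(b,b)$, so that $F$ is $SL_2$-invariant. A monomial $z_{j_1}\cdots z_{j_b}$ of $\rho(F)$ has all $j_i\ge2$ and $b+\sum j_i=N$. Hence $\rho(F)=c\,z_2^{b-1}z_3$.

Take $z_1=0$ and apply the shear $x\mapsto\tilde x=x+y$. It sends the graph of $z$ to the graph of a series $\tilde z$ with $\tilde z_1=0$, $\tilde z_2=z_2$ and $\tilde z_3=z_3-2z_2^2$. Along the curve $\tilde x=x+O(x^2)$, so $\DD_n(\tilde x)$ has lowest term $\DD_n(x)$. The invariance of $F$ therefore gives $c\,z_2^{b-1}z_3=c\,\tilde z_2^{\,b-1}\tilde z_3$. So $c=0$, and $F\in I_n$ by Proposition \ref{p:rho} b).
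\end{proof}

Three small multiplicities will be read from the Garsia--Haglund formula \cite{GH}
\begin{equation}\label{gh}
C_n(q,t)=\sum_{\alpha\models n}\ \prod_it^{(i-1)\alpha_i}\,q^{\binom{\alpha_i}2}\qb{\alpha_i+\alpha_{i+1}-1}{\alpha_{i+1}},
\end{equation}
where the brackets are Gaussian binomials in $q$.

\begin{prop}\label{p:small}
$s_{2,2}$ does not occur in $C_4$, and $s_{5,5}$ does not occur in $C_6$. But $s_{7,6}$ occurs in $C_7$.
\end{prop}

\begin{proof}
Write $[k]=1+q+\dots+q^{k-1}$. From \eqref{gh},
\begin{align*}
C_4|_{t^2}&=q^2[3], & C_4|_{t}&=q^3[3],\\
C_6|_{t^5}&=q^{10}+q^4[4][3]+q^4[3], & C_6|_{t^4}&=q^7[5]+q^4\tbinom42_q[2],\\
C_7|_{t^6}&=q^{15}+q^7[5][4]+q^5\tbinom42_q[3]+q^6[4], & C_7|_{t^5}&=q^{11}[6]+q^6\tbinom53_q[3]+q^7[4].
\end{align*}
The three multiplicities are $1-1$, $3-3$ and $6-5$.
\end{proof}

Finally we need the Schur functions on the lower boundary. The determinants $\det(x_i^uy_i^v)_{1\le i\le m,\,(u,v)\in X}$, for $X\subset\NN^2$ of size $m$, are a basis of the alternating polynomials in $R_m$. Write $m=\binom{\kappa+1}2+j$ with $0\le j\le\kappa$. The sets $X$ of least total degree consist of all points of degree less than $\kappa$ and $j$ points of degree $\kappa$. Call $m$ \emph{good} if $j$ is even and $8\le j\le\kappa-7$.

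\begin{prop}\label{p:min}
\begin{enumerate}
\item[a)] Let $\beta\ge0$. Among the $(u,v)\in U_m$ with $v\le\beta$, minimize first $u+v$ and then $v$. Then $s_{u,v}$ occurs in $C_m$.
\item[b)] If $m$ is good and $d$ is the least total degree in $U_m$, then $s_{d/2,d/2}$ occurs in $C_m$.
\end{enumerate}
\end{prop}

\begin{proof}
An alternating element of $I_m$ is a sum of alternants multiplied by invariants without constant term. So $I_m$ contains no nonzero alternant whose bidegree is a minimal element of $U_m$.

In a) the pair $(u,v)$ is minimal, and $(u+1,v-1)\notin U_m$. Hence every alternant of bidegree $(u,v)$ is killed by $D_1$.

In b) the alternants of degree $d$ form, up to a power of $\det$, the module $\Lambda^jS^\kappa\CC^2$. Its weight multiplicities are the coefficients of $\qb{\kappa+1}j$. Pak and Panova \cite{PP} proved that for $j,k\ge8$ the coefficients of $q^1,q^2,\dots,q^{\lfloor jk/2\rfloor}$ in $\qb{j+k}j$ increase strictly. Since $j$ is even, our module has an $SL_2$-invariant.
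\end{proof}

For instance, part a) shows that $s_{3,1}$ occurs in $C_4$ and $s_{4,4}$ occurs in $C_6$.

\section{Proof of the basic product rule}

It is convenient to describe $s_{a,b}$ by its distances from the lines $a+2b=N$ and $a=b$. Put
$$\CS_n=\big\{(N-a-2b,\ a-b)\ :\ s_{a,b}\text{ occurs in }C_n\big\}.$$
So far we know that
\begin{equation}\label{three}
(1,2)\in\CS_4,\qquad(3,0)\in\CS_6,\qquad(2,1)\in\CS_7 .
\end{equation}

Suppose that $F$ has type $(a,b)$ and that
$$\widehat F=f\,g+(\text{terms of higher degree in the $x$'s}),$$
where $f\in\CC[z_1,z_2,\dots]$ is nonzero and $g\in\CC[x_1,\dots,x_n]$ is nonzero and homogeneous. We then say that $g$ \emph{carries} the pair
$$(r,\sigma)=(\deg g-a-2b,\ a-b).$$
Note that $\deg g=3b+r+\sigma$. One polynomial may carry several pairs. We also set $A(u,v)=uv(u-v)$.

\begin{theorem}\label{th:prod}
\begin{enumerate}
\item[a)] If $g$ and $g'$ carry two pairs, then $gg'$ carries their sum.
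\item[b)] If $g$ has degree $N$ and carries $(r,\sigma)$, and $\int_ng\ne0$, then $(r,\sigma)\in\CS_n$.
\item[c)] A nonzero linear form carries $(0,1)$, and $A(x_i,x_j)$ carries $(0,0)$.
\item[d)] Every pair in $\CS_k$ is carried by $\DD_B$ when $|B|=k$, and by $\DD_B\prod_{i\in B}x_i$ when $|B|=k-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part a) holds because $D_1$ is a derivation and $\CC[z_1,z_2,\dots]$ is a domain. In b) only terms of degree $N$ contribute to $\int_n$. So $\rho(F)=f\int_ng\ne0$, and Proposition \ref{p:rho} a) applies. For c) take for $F$ the linear form itself, or $x_jy_i-x_iy_j$. The latter restricts to $z_2A(x_i,x_j)+\cdots$.

For d) take an alternating $F\notin I_k$ of the required type, written in the variables indexed by $B$. Then $\widehat F$ is alternating, so $\widehat F=\DD_B\,(f+\cdots)$ with $f=\rho(F)/k!$. This is nonzero by Proposition \ref{p:rho} b). For the second assertion put one of the $k$ points at the origin. The origin lies on the curve and is fixed by $GL_2$.
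\end{proof}

Since $\int_3A(x_2,x_3)\ne0$, we have $(0,0)\in\CS_3$. Let us call $A(x_i,x_j)$, or $\DD_B$ with $|B|=3$, a \emph{cubic}. A cubic carries $(0,0)$. Being a product of three linear forms, it also carries $(0,3)$.

If the edges of the complete graph on $n$ vertices are partitioned into complete graphs on the sets $B_1,\dots,B_l$, then $\DD_n=\pm\prod\DD_{B_i}$. Hence
\begin{equation}\label{design}
\CS_{|B_1|}+\dots+\CS_{|B_l|}\subseteq\CS_n .
\end{equation}

Designs exist only under divisibility conditions, so we need a second way of multiplying. A homogeneous polynomial $w$ of degree $pk+\binom k2$ in $k$ variables is a \emph{$(p,k)$-window} if
$$\int_k\frac{w}{(x_1\cdots x_k)^p}\ne0 .$$
Let $g(x_1,\dots,x_p)$ be homogeneous of degree $\binom p2$. If the exponents in a monomial of $g$ are distinct, they are $0,1,\dots,p-1$ in some order. Therefore
\begin{equation}\label{concat}
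\int_{p+k}g(x_1,\dots,x_p)\,w(x_{p+1},\dots,x_{p+k})=\int_pg\ \cdot\int_k\frac{w}{(x_1\cdots x_k)^p}\,.
\end{equation}
Thus we may append windows one after another and keep the integral nonzero. In computing with them we use
\begin{equation}\label{coef}
[u^ev^{e'}]\,A(u,v)^m=(-1)^{e'-m}\binom m{e'-m}\qquad(e+e'=3m).
\end{equation}

\begin{prop}\label{p:six}
For every $p\ge1$ other than $2$ there is a $(p,6)$-window that is a product of cubics.
\end{prop}

\begin{proof}
Each $e\in\{p,\dots,p+5\}$ has a unique partner $e'$ in this set with $e+e'\equiv3\pmod6$. The three pairs have sums $3m_1,3m_2,3m_3$ with all $m_i$ odd. In each pair the larger number is at most twice the smaller. This is clear for $p\ge5$, and is checked directly for $p=1,3,4$. So the corresponding coefficients \eqref{coef} are nonzero. Take
$$w=A(x_1,x_2)^{m_1}A(x_3,x_4)^{m_2}A(x_5,x_6)^{m_3}.$$
A monomial of $w$ with exponents $p,\dots,p+5$ assigns a pair of partners to each factor. Reversing a pair changes the sign of both the coefficient and the permutation. Exchanging two pairs between factors of equal degree changes neither sign. So all the contributions to the integral are equal and nonzero.
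\end{proof}

\begin{prop}\label{p:max}
For $n\ne4,6$ there is a product $g$ of $\lfloor N/3\rfloor$ cubics and $N-3\lfloor N/3\rfloor$ linear forms with $\int_ng\ne0$. Hence $(0,0)\in\CS_n$ if $n\not\equiv2\pmod3$ and $n\ne4,6$, and $(0,1)\in\CS_n$ if $n\equiv2\pmod3$.
\end{prop}

\begin{proof}
By Proposition \ref{p:six} it suffices to treat $n=1,2,3,5,8,10,12$. For $n=1,2,3$ take $1$, $x_2$ and $A(x_2,x_3)$. For $n=5$ append to the case $n=3$ the $(3,2)$-window $A(x_1,x_2)^2(x_1-x_2)$. For $n=8$ and $n=10$ append to the case $n=3$ the polynomials
\begin{align*}
w_8&=A(x_1,x_2)^3A(x_3,x_4)^2A(x_3,x_5)^3\,x_3,\\
w_{10}&=A(x_1,x_2)^3A(x_3,x_4)^5A(x_5,x_6)^2A(x_5,x_7)^4 .
\end{align*}
To see that these are windows, we list from \eqref{coef} the monomials whose exponents are a permutation of $3,\dots,7$, respectively $3,\dots,9$. By antisymmetry we may keep only those with $e_1>e_2$, and for $w_{10}$ also $e_3>e_4$.
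$$
\begin{array}{c|c|r|c}
&\text{exponents}&\text{coefficient}&\text{sign}\\ \hline
w_8&6\,3\,7\,4\,5&3&-\\
&5\,4\,7\,3\,6&-6&-\\ \hline
w_{10}&5\,4\,8\,7\,9\,3\,6&360&+\\
&5\,4\,9\,6\,8\,3\,7&120&+\\
&5\,4\,9\,6\,7\,3\,8&-30&-\\
&6\,3\,8\,7\,9\,4\,5&-40&+
\end{array}
$$
The signed sums are $3$ and $470$. Finally, for $n=12$ append to the case $n=10$ the $(10,2)$-window $A(x_1,x_2)^7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P}]
Proposition \ref{p:rho} c) gives $a+2b\le N$. It also shows that equality can hold only in the alternating part. So Proposition \ref{p:small} excludes the two exceptions.

Conversely, let $(a,b)$ be as in the theorem. There is a product $g$ of $b$ cubics and $N-3b$ linear forms with $\int_ng\ne0$. For $n\ne4,6$ this comes from Proposition \ref{p:max}, after splitting the surplus cubics into linear forms. For $n=4$ we have $b\le1$, and we take $g=\DD_4$. For $n=6$ we have $b\le4$, and we take $g=\DD_6$ with the edge-disjoint triples $135,146,236,245$.

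Replace each of the $b$ cubics by a polynomial of type $(1,1)$ that exhibits it as carrying $(0,0)$. Let $F$ be the product of these polynomials and of $a-b$ of the linear forms; this is possible since $a-b\le N-3b$. Let $G$ be the product of the remaining linear forms. Then $F$ has type $(a,b)$ and $\rho(FG)\ne0$. Hence $F\notin I_n$.
\end{proof}

\section{The construction of the alternating highest weight vectors}

Products of cubics only reach the line $r=0$. To leave it we need windows that contain larger blocks, and these come from positivity.

Call a homogeneous $h\in\CC[x_1,\dots,x_k]$ \emph{balanced of level $p$} if, on the torus $|x_i|=1$, it equals $\pm(x_1\cdots x_k)^p|u|^2$ for some nonzero Laurent polynomial $u$. Levels add under multiplication. Since $\int_kg$ is the mean value of $g\,\overline{\DD_k}$ on the torus, we have the implication
\begin{equation}\label{pos}
h\text{ is balanced of level }p\quad\Longrightarrow\quad\DD_kh\text{ is a $(p,k)$-window.}
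\end{equation}

When $3\mid k$, let $T$ be the product of the $\DD_B$ over a partition of the variables into triples. When $2\mid k$, let $M$ be the product of the $A(x_i,x_j)$ over a perfect matching. On the torus $(x_i-x_j)^2=-x_ix_j|x_i-x_j|^2$. So $T^2$, $M^2$ and $\DD_k^2$ are balanced of levels $2$, $3$ and $k-1$. From \eqref{pos} we get three families of $(p,k)$-windows.
\begin{enumerate}
\item[(W1)] For $k=9$ take $\DD_9\,T^p$ if $p$ is even, and $(\DD_9\,x_1\cdots x_9)\,T^{p-1}$ if $p$ is odd. The first factor carries $(0,0)$, because $(0,0)$ lies in $\CS_9$ and in $\CS_{10}$.
\item[(W2)] For $6\mid k$ and $p\ge2$ take $\DD_k\,T^{2u}M^{2v}$, where $2u+3v=p$.
\item[(W3)] For $k=6$ and $0\le5j\le p-2$ take $\DD_6^{2j+1}T^{2u}M^{2v}$, where $5j+2u+3v=p$. Each factor $\DD_6$ carries $(3,0)$.
\end{enumerate}

Two more blocks are needed to handle the residues modulo $3$.

\begin{prop}\label{p:blocks}
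$\CS_{156}$ contains $(1,2)$ and $(2,1)$, and $\CS_{158}$ contains $(4,0)$.
\end{prop}

\begin{proof}
Append (W1) to $\DD_4$, and append the window of Proposition \ref{p:six} to $\DD_7$. By \eqref{three} this shows that $\CS_{13}$ contains $(1,2)$ and $(2,1)$. Recall also that $(0,0)$ lies in $\CS_{12}$ and $\CS_{13}$.

In the affine plane over $\mathbb F_{13}$ take the $156$ points on twelve vertical lines. The lines of the plane partition the pairs of these points into blocks of sizes $12$ and $13$. So \eqref{design} gives the first assertion.

For the second, let $L\in R_{13}$ be an alternant with $\rho(L)\ne0$ that realizes $(2,1)\in\CS_{13}$. It has type $(26,25)$. Subtracting the centroid from each point changes $L$ only modulo $I_{13}$, so we may assume that $L$ is translation invariant. Then so is $L'=E_1L$, and $D_1L'=L$. Writing $p_B=\sum_{i\in B}x_i$, we have in the variables of a $13$-set $B$
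$$\widehat L_B=\DD_B\,(f+f_1p_B+\cdots),\qquad\widehat {L'}_B=\DD_B\,(f'+f'_1p_B+\cdots).$$
Here $f\ne0$, and both $f$ and $f'-z_1f$ are free of $z_1$. So $f'/f$ is not constant.

Let $\partial=\sum_{j\ge1}(j+1)z_{j+1}\,\partial/\partial z_j$. By translation invariance and the chain rule, $\sum_i\partial_{x_i}$ acts on $\widehat L$ and $\widehat{L'}$ as $\partial$ does. Hence $13f_1=\partial f$ and $13f_1'=\partial f'$, and
$$13\,(ff_1'-f_1f')=f^2\,\partial(f'/f).$$
This is nonzero: $\partial$ kills no nonconstant rational function, as one sees from the last variable on which the function depends.

Now let $B\ne B'$ be two $13$-sets. The polynomial $L_BL'_{B'}-L'_BL_{B'}$ has type $(51,51)$ and restricts to
$$(ff_1'-f_1f')\,\DD_B\DD_{B'}\,(p_{B'}-p_B)+\cdots .$$
So $\DD_B\DD_{B'}(p_{B'}-p_B)$, which has degree $157$, carries $(4,0)$.

Add to our $156$ points two points $\xi,\eta$ of the last vertical line. The blocks now have sizes $12$ and $13$, except for $\{\xi,\eta\}$. Let $B$ be a block of size $13$ through $\xi$, and let $B'$ be one of the first twelve vertical lines. Put $G=\DD_{158}/(x_\xi-x_\eta)$. Up to sign this is the product of the Vandermonde determinants of all blocks other than $\{\xi,\eta\}$. Hence $G\,(p_{B'}-p_B)$ carries $(4,0)$.

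Since $G$ is symmetric in $x_\xi$ and $x_\eta$, we have $\int Gx_i=0$ for $i\ne\xi,\eta$, and $\int Gx_\xi=\frac12\int\DD_{158}\ne0$. Thus $\int G\,(p_{B'}-p_B)\ne0$, and Theorem \ref{th:prod} b) applies.
\end{proof}

The next proposition says that it is enough to find a smaller Catalan polynomial in which $r$ has about the right value.

\begin{prop}\label{p:fill}
For each $c>0$ there are $c_1,c_2>0$ such that the following holds for all large $n$. Let $r,\sigma,b$ be nonnegative integers with $N=3b+r+\sigma$. Suppose that
$$3\le m\le n-c_1,\qquad m\equiv n\pmod3,\qquad(r',\sigma')\in\CS_m,$$
and write $\binom m2=3b'+r'+\sigma'$. If
$$0\le r-r'\le cn,\qquad\sigma'\le\sigma,\qquad b'\le b-c_2n,$$
then $(r,\sigma)\in\CS_n$.
\end{prop}

\begin{proof}
Write $r-r'=3J+\varepsilon$ with $\varepsilon\in\{0,1,2\}$. Since $J\le cn/3$, we can write $J$ as a sum of at most $l$ positive odd numbers, each at most $n/6$, where $l$ depends only on $c$. Take $c_1=6l+165$. Starting from $\DD_m$, append the following windows in order:
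\begin{itemize}
\item one window (W1), if $n-m$ is odd;
\item one window (W2) with $k=156$, if $\varepsilon\ne0$;
\item as many windows from Proposition \ref{p:six} as are needed to make the total number of variables $n$;
\item one window (W3) for each odd summand $2j+1$ of $J$.
\end{itemize}
The last windows have $p\ge n-6l\ge n/2$, so the condition $5j\le p-2$ holds. By \eqref{concat} the product $g$ has degree $N$ and $\int_ng\ne0$.

Let $g_0$ be the product of $\DD_m$, the first factor of (W1) if present, $\DD_{156}$ if present, and the $J$ factors $\DD_6$. The rest of $g$ is a product of cubics. Let $\DD_{156}$ carry $(1,2)$ if $\varepsilon=1$, and $(2,1)$ if $\varepsilon=2$. Then $g_0$ carries $(r,\sigma_0)$, where $\sigma_0-\sigma'$ is the least nonnegative residue of $-\varepsilon$ modulo $3$.

Since $m\equiv n$, we have $\binom m2\equiv N\pmod 3$, and so $\sigma-\sigma'\equiv-\varepsilon\pmod3$. As $\sigma\ge\sigma'$, it follows that $(\sigma-\sigma_0)/3$ is a nonnegative integer.

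Write $\deg g_0=3b_0+r+\sigma_0$. Each $\DD_6$ contributes $4$ to $b_0$, so $b_0\le b'+4J+O(1)$. Thus $b_0\le b$ if we take $c_2=2c+1$. The number of cubics in $g/g_0$ is
$$\frac{N-\deg g_0}3=(b-b_0)+\frac{\sigma-\sigma_0}3 .$$
Let $b-b_0$ of them carry $(0,0)$, and let the others carry $(0,3)$. Then $g$ carries $(r,\sigma)$, and Theorem \ref{th:prod} b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
The conditions are necessary by Propositions \ref{p:rho} c) and \ref{p:exc}. So assume that $r=N-a-2b\ge0$, put $\sigma=a-b$, and assume that $(r,\sigma)\ne(1,0)$. We must show that $(r,\sigma)\in\CS_n$.

From the definition of good integers, there is an absolute constant $\gamma$ such that any $\gamma$ consecutive positive integers contain a good integer in each class modulo $3$. Put $c=\gamma^2+\gamma+2$, and take $c_1,c_2$ from Proposition \ref{p:fill}. Choose $K\ge c_1+c_2+\gamma+2$. Since $3Kn\le3b\le N$, we have $n\ge6K$. By increasing $K$ we may therefore assume that $n$ is large. Put $\beta=b-(c_2+1)n$, which is nonnegative.

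Call $m$ \emph{admissible} if it is good, $m\equiv n\pmod3$, and $m\le n-c_1$. For admissible $m$ let
$$d_m=\min\{u+v\ :\ (u,v)\in U_m,\ v\le\beta\}.$$
Deleting points shows that $d_m$ is nondecreasing in $m$. With the hypothesis on $(a,b)$, it also shows that
\begin{equation}\label{dm}
d_m\le a+b-2Kn .
\end{equation}
We now choose a Schur function $s_{d_m-b_m,\,b_m}$ that occurs in $C_m$. There are two cases.

\emph{Case 1: $d_m$ is not the least total degree in $U_m$.} Let $b_m$ be the number $v$ of Proposition \ref{p:min} a), and let $X$ be a set of $m$ points with sum $(d_m-b_m,b_m)$. We can lower the total degree of $X$ by moving one of its points to a vacant point of least degree. This raises the second coordinate of the sum by at most $m$. By the definition of $d_m$, that coordinate must then exceed $\beta$. Hence $\beta-n\le b_m\le\beta$. Also $b_m\le d_m/2$.

\emph{Case 2: $d_m$ is the least total degree in $U_m$.} Take $b_m=d_m/2$, using Proposition \ref{p:min} b). The second coordinate of a point of $U_m$ of this degree differs from $d_m/2$ by at most $j(\kappa+1-j)/2\le m$. One such coordinate is at most $\beta$, so $b_m\le\beta+n$.

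In both cases
\begin{equation}\label{bm}
\big|\,b_m-\min(d_m/2,\ \beta)\,\big|\le n ,
\end{equation}
and in particular $b_m\le b-c_2n$. The corresponding pair in $\CS_m$ is
$$r_m=\binom m2-d_m-b_m,\qquad\sigma_m=d_m-2b_m .$$
We make three observations about these pairs.
\begin{enumerate}
\item[(i)] We have $\sigma_m\le\sigma$. In Case 2, $\sigma_m=0$. In Case 1, \eqref{dm} gives
$$\sigma_m\le a+b-2Kn-2(\beta-n)\le a-b .$$
\item[(ii)] If $m<m'$ are consecutive admissible integers, then $r_{m'}-r_m\le(\gamma+2)n$. Indeed $\binom{m'}2-\binom m2\le\gamma n$ and $d_{m'}\ge d_m$, while \eqref{bm} gives $b_m-b_{m'}\le2n$.
\item[(iii)] The last admissible $m$ has $r_m\ge r$. Indeed $m\ge n-c_1-\gamma$, so \eqref{dm} gives
$$r_m\ge N-(c_1+\gamma)n-(a+b-2Kn)-b\ge r .$$
\end{enumerate}

Suppose that some admissible $m$ has $r_m\le r$, and take the largest such $m$. By (ii) and (iii) we have $r-r_m\le cn$. With (i) and \eqref{bm}, Proposition \ref{p:fill} now gives $(r,\sigma)\in\CS_n$.

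Otherwise $r$ is less than $r_m$ for the first admissible $m$, and so $r\le\gamma^2$. We then apply Proposition \ref{p:fill} to one of the following, supplied by Propositions \ref{p:max} and \ref{p:blocks}:
$$
\begin{array}{l|c|c}
&m&(r',\sigma')\\ \hline
n\equiv0\pmod3&3&(0,0)\\
n\equiv1\pmod3&7&(0,0)\\
n\equiv2\pmod3,\ \sigma\ge1&5&(0,1)\\
n\equiv2\pmod3,\ \sigma=0&158&(4,0)
\end{array}
$$
In the last line $r\equiv N\equiv1\pmod3$ and $r\ne1$, so $r\ge4$ as required. In every line $b'$ is bounded, so $b'\le n\le b-c_2n$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion we may assume $a\le N$. Choose real numbers $X\ge Y>0$ with $X/Y=a/b$ and $XY=2n$. Then $Y\ge2\sqrt{b/n}\ge2\sqrt{K_\epsilon}$. Consider the lattice points of the triangle $u,v\ge0$, $u/X+v/Y\le1$. The unit squares with these lower left corners cover the triangle, so there are at least $n$ of them. The squares also lie in the triangle dilated by $1+2/Y$. Comparing first moments, the sum of any $n$ of the points is coordinatewise at most
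$$(1+2/Y)^3\Big(\frac{nX}3,\frac{nY}3\Big)=(1+2/Y)^3\sqrt{\frac{2n^3}{9ab}}\ (a,b).$$
For $K_\epsilon$ large this is at most $(a-Kn,b-Kn)$. The set $U_n$ is closed under increasing either coordinate, so Theorem \ref{th:C} applies.

For the second assertion let $(a,b)\in U_n$. The $n$ corresponding unit squares form a region of area $n$ with first moments $a'=a+\frac n2$ and $b'=b+\frac n2$. Among regions of area $n$ in the quadrant, the integral of $u/a'+v/b'$ is least for a triangle cut off by a level line. This gives $2\ge\frac23n\sqrt{2n/(a'b')}$, that is, $a'b'\ge\frac29n^3$.
\end{proof}

\begin{remark}
Some boundary strip must be excluded from Theorem \ref{th:C}. If $n=\binom{\kappa+1}2+1$, the part of $C_n$ of least degree is a single Schur function. Yet $U_n$ has about $\kappa/2$ points with $a\ge b$ in that degree. We do not know the smallest possible width of the strip.
\end{remark}

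\begin{remark}
The method also applies to the two part polynomial $\langle\nabla e_n,h_jh_{n-j}\rangle$ of \cite{DGZ}. This is the Hilbert series of the $\mathfrak S_{n-j}\times\mathfrak S_j$-invariants of $R_n/I_n$. Proposition \ref{p:rho} c) shows that $s_{a,b}$ can occur in it only if $a+2b\le j(n-j)$.

If $6\mid j$ and $n-j\ge2$, every $s_{a,b}$ on the line $a+2b=j(n-j)$ does occur. To see this, append the $(n-j,j)$-window (W2) to $\DD_{n-j}$, and let exactly $b$ of its cubics carry $(0,0)$. We obtain an $F$ of type $(a,b)$ with $\rho(F\DD_{n-j}\DD_B)\ne0$, where $B$ is the set of the last $j$ indices. Averaging $F$ over $\mathfrak S_{n-j}\times\mathfrak S_j$ does not change this value.

We leave open the full classification for these polynomials and for the other Schur coefficients of $\nabla e_n$, as well as a combinatorial rule for the multiplicities.
\end{remark}

\end{document}
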